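\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape\alph*),ref=\upshape\alph*),leftmargin=*,itemsep=3pt}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Acal}{\mathcal{A}}
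\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Dc}{{}^{\mathrm{Ce}}\mathrm{D}^{f}}
\newcommand{\Ic}{{}^{\mathrm{Ce}}\mathrm{I}^{f}}
\newcommand{\Ir}{{}^{\mathrm{R}}\mathrm{I}^{f}}

\begin{document}

\title[An Integral Test for Censored Bernstein Derivatives]{Censored Bernstein Derivatives: An Integral Test for Invertibility and Finite Life-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an unbounded Bernstein function without drift and killing, with jump measure $\mu$, and set $M(x)=\int_{(0,x)}s\,\mu(ds)$. We show that the initial value problem for the censored Bernstein derivative is well-posed, and that the censored decreasing subordinator has finite life-time, whenever $\int_0^1 dx/M(x)<\infty$. If $M$ is doubling at the origin, in particular for all complete and all special Bernstein functions, this condition is also necessary, it is equivalent to $\int_1^\infty d\lambda/(\lambda^2f'(\lambda))<\infty$, and the life-time obeys a zero--one law. Without doubling, no test which is monotone in $\mu$ characterizes well-posedness, and the zero--one law may fail. The latter fact disproves a conjecture of Caballero, Chaumont and Rivero.
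\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $S=(S_t)_{t\geq0}$ be a \textbf{subordinator} without drift and killing. Thus $\Ee e^{-\lambda S_t}=e^{-tf(\lambda)}$ with the \textbf{Bernstein function}
\begin{equation}\label{e-bf}
	f(\lambda)=\int_{(0,\infty)}\left(1-e^{-\lambda s}\right)\mu(ds),\qquad \int_{(0,\infty)}(1\wedge s)\,\mu(ds)<\infty .
\end{equation}
We write $\bar\mu(x)=\mu(x,\infty)$ for the tail of the jump measure and $U(ds)=\int_0^\infty\Pp(S_t\in ds)\,dt$ for the potential measure. One calls $f$ \textbf{complete} if $\mu$ has a completely monotone density, and \textbf{special} if $\lambda/f(\lambda)$ is again a Bernstein function. Complete Bernstein functions are special. For background we refer to \cite{Bertoin,SSV}.

If we run $x-S_t$ and ignore each jump that would take the path out of $(0,\infty)$, we obtain the \textbf{censored decreasing subordinator}. It tends to $0$, and the time $\tau_\infty\in(0,\infty]$ it needs to get there is its \textbf{life-time}. The analytic counterpart of this process is the \textbf{censored Bernstein derivative}, which acts on smooth functions by
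\begin{equation}\label{e-der}
	\Dc\phi(x)=\int_{(0,x]}\left(\phi(x)-\phi(x-s)\right)\mu(ds).
\end{equation}
We want to know for which $f$ the problem $\Dc\phi=g$, $\phi(0)=\phi_0$, can be solved, and for which $f$ the life-time is finite.

For $f(\lambda)=\lambda^\alpha$ both questions were settled by Du, Toniazzi and Xu \cite{DTX}. Berger, Li and Schilling \cite[Thm.~3.4, Lem.~5.4]{BLS}, see also Li \cite{Li}, treat unbounded complete Bernstein functions with $f'(0+)=\infty$. They prove well-posedness and $\Ee^x\tau_\infty<\infty$ under the condition
\begin{equation}\label{e-q}
	\limsup_{x\to0}\bar\mu(x)\,U[0,x]<1,
\end{equation}
which makes a Neumann series converge geometrically. Caballero, Chaumont and Rivero \cite{CCR} study the same construction, called resurrection there, for general L\'evy processes. For subordinators they obtain a finite life-time if $\sup_{x>0}\bar\mu(x)U[0,x]<1$, and also if there is a positive drift. They ask whether their condition can be dropped, and they single out the gamma subordinator as an open case. They also conjecture \cite[Sect.~2.3]{CCR} that, for any L\'evy process not drifting to $+\infty$, the function $x\mapsto\Pp^x(\tau_\infty<\infty)$ is identically $0$ or identically $1$.

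Our starting point is that the censored process at position $x$ moves with mean speed $M(x)$, so that one expects the life-time to be about $\Phi(x)$, where
\begin{equation}\label{e-M}
	M(x):=\int_{(0,x)}s\,\mu(ds),\qquad \Phi(x):=\int_0^x\frac{dy}{M(y)} .
\end{equation}
We prove that $\Phi(1)<\infty$ is sufficient for well-posedness and finite life-time, with no regularity assumption on $\mu$. This condition is strictly weaker than \eqref{e-q}. The underlying bound $\Ee^x\tau_\infty\leq\Phi(x)$ is a continuous-time relative of an inequality of Karp, Upfal and Wigderson \cite{KUW}, cf.\ the variable drift theorem in \cite{Lengler}.

The converse is harder, since the process might jump across the regions where it is slow. We establish it, for every starting point, if $M(2x)/M(x)$ stays bounded as $x\to0$. This includes all special Bernstein functions. For these, and hence in the whole setting of \cite{BLS}, \emph{the initial value problem is well-posed if, and only if,}
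\begin{equation}\label{e-test}
	\int_1^\infty\frac{d\lambda}{\lambda^2f'(\lambda)}<\infty,
\end{equation}
\emph{and the life-time is a.s.\ finite or a.s.\ infinite according as \eqref{e-test} holds or fails.} In particular, the censored gamma subordinator never reaches $0$.

Section~\ref{sp} collects the pathwise properties of the censored process. The main result is Theorem~\ref{main} in Section~\ref{cvp}. In Section~\ref{re} we solve the resolvent equation, and we see that the Feller property and the form of the generator need no integral condition at all. Section~\ref{lb} contains the lower bounds for the life-time which yield the necessity of the test. In Section~\ref{ce} we show that the doubling condition cannot be replaced by any unbounded growth rate for $M(2x)/M(x)$, that adding jumps may destroy well-posedness, and that the conjecture of \cite{CCR} is false. The appendix expresses the doubling condition in terms of $f'$.

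\section{Construction of the censored process}\label{sp}

The first of the following assumptions is in force throughout the paper. The second is used only where we say so.

\begin{assumption}\mbox{}
\begin{enumerate}[label=\upshape\bfseries B\arabic*.,ref=\upshape B\arabic*]
\item\label{B1} $f$ is of the form \eqref{e-bf} and unbounded, i.e.\ $\mu(0,\infty)=\infty$.
\item\label{B2} $M$ is \textbf{doubling} at the origin, i.e.\ $\limsup_{x\to0}M(2x)/M(x)<\infty$.
\end{enumerate}
\end{assumption}

By \ref{B1}, the increasing function $M$ is strictly positive on $(0,\infty)$. Hence $\Phi(x)$ is finite for all $x>0$ or for none. Under \ref{B2} there is for each $x>0$ a constant $D=D(x)\geq1$ with
\begin{equation}\label{e-doub}
	M(2y)\leq D\,M(y),\qquad 0<y\leq x .
\end{equation}
Lemma~\ref{app-lem} shows that \ref{B2} holds if $f$ is special or if $\mu$ has a decreasing density.

We need the following classical facts. Under \ref{B1} the measure $U$ has no atoms, see \cite[Thm.~27.4]{Sato}. For each fixed $x>0$ the passage time $E(x)=\inf\{t:S_t>x\}$ has mean $U[0,x]<\infty$, and
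\begin{equation}\label{e-pass}
	S_{E(x)-}<x<S_{E(x)}\ \text{ a.s.},\qquad \Pp\left(S_{E(x)-}\in ds\right)=\bar\mu(x-s)\,U(ds)\ \text{ on }[0,x),
\end{equation}
see \cite[Prop.~III.2, Thm.~III.4]{Bertoin}. In particular, the Sonine equation $U*\bar\mu=1$ holds on $(0,\infty)$.

We use a single subordinator $S$ for all starting points. For $x>0$ set $\tau_0=0$, $X_0=x$ and
\begin{gather*}
	\tau_{n+1}=\inf\left\{t>\tau_n: S_t-S_{\tau_n}\geq X_{\tau_n}\right\},\\
	X_t=X_{\tau_n}-(S_t-S_{\tau_n})\ \text{ for }\tau_n\leq t<\tau_{n+1},\qquad X_{\tau_{n+1}}=X_{\tau_{n+1}-}.
\end{gather*}
The $\tau_n$ are the \textbf{censoring times}, and $X_t:=0$ for $t\geq\tau_\infty:=\sup_n\tau_n$. This is the process $S^c$ of \cite{BLS}, with $0$ as cemetery, and the resurrected process of \cite{CCR}. By \eqref{e-pass} and the strong Markov property of $S$,
\begin{equation}\label{e-strict}
	0<X_{\tau_n-}<\Delta S_{\tau_n}\quad\text{for all } n\geq1\text{ a.s.}
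\end{equation}
After a finite stopping time $\sigma$ of $S$, the path is the censored process started at $X_\sigma$ and driven by $S_{\sigma+\bullet}-S_\sigma$. Thus $X$ is a strong Markov process in the filtration of $S$.

We indicate the starting point by writing $X^x$ or $\Pp^x$, and $\Pp^\nu=\int\Pp^x\,\nu(dx)$ for a finite measure $\nu$ on $(0,\infty)$. For $y>0$, $H\in(0,\infty]$ and Borel sets $B\subset(0,\infty)$ let
\begin{gather*}
	\rho_y:=\inf\{t\geq0:X_t\leq y\},\qquad G_H(\nu,B):=\Ee^\nu\int_0^H\I_B(X_t)\,dt,\qquad u(x):=\Ee^x\tau_\infty .
\end{gather*}
We abbreviate $G=G_\infty$ and $G(x,\cdot)=G(\delta_x,\cdot)$. Finally, $S^{(y)}_t$ is the sum of all jumps of $S$ up to time $t$ which are smaller than $y$. It is a subordinator with mean $tM(y)$.

\begin{lemma}\label{l-path}
Let $x>0$. Each of the following assertions holds almost surely.
\begin{enumerate}
\item\label{l-path-a} $X^x_{\tau_n}\downarrow0$, and
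\begin{equation}\label{e-sde}
	X^x_t=x-\sum_{r\leq t}\Delta S_r\,\I_{\{\Delta S_r<X^x_{r-}\}},\qquad t\geq0.
\end{equation}
\item\label{l-path-b} For fixed $y\in(0,x)$ one has $X^x_{\rho_y-}>y$.
\item\label{l-path-c} For a fixed sequence $x_k\to x$ one has $\sup_t|X^{x_k}_t-X^x_t|\to0$.
\item\label{l-path-d} For fixed $z\geq x$ one has $X^z_t=X^x_t+z-x$ for all $t$ such that $X^z_t>z-x$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l-path-a} Suppose that $X_{\tau_n}\geq\epsilon>0$ for all $n$. Then $\Delta S_{\tau_n}>\epsilon$ for all $n\geq1$, so $\tau_\infty=\infty$ and no jump smaller than $\epsilon$ is ever censored. This gives $S^{(\epsilon)}_t\leq x$ for all $t$, which has probability zero. Formula \eqref{e-sde} now follows from \eqref{e-strict}, as $S$ is the sum of its jumps.

\ref{l-path-b} There is an $n$ with $X_{\tau_n}>y\geq X_{\tau_{n+1}}$. It suffices to apply \eqref{e-pass}, for each $n$, to $S_{\tau_n+\bullet}-S_{\tau_n}$ and the level $X_{\tau_n}-y$ on the event $\{X_{\tau_n}>y\}$.

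\ref{l-path-c} Fix $n$. The inequalities \eqref{e-strict} are strict, so for large $k$ the first $n$ censoring times of $X^{x_k}$ and $X^x$ agree. Both paths decrease, whence $\sup_t|X_t^{x_k}-X_t^x|\leq|x_k-x|+X^x_{\tau_n}$. Let $k\to\infty$ and then $n\to\infty$.

\ref{l-path-d} Let $\tau_n$ be the censoring times of $X^x$. If the identity holds at $\tau_n$, it holds on $[\tau_n,\tau_{n+1})$. At $\tau_{n+1}$ either $X^z$ is censored as well, and the identity persists, or $X^z$ performs the jump and lands below $z-x$, by \eqref{e-strict}. If the second case never occurs, then $X^z_{\tau_n}\downarrow z-x$.
\end{proof}

\begin{lemma}\label{l-comp}
For $y>0$, $H\in(0,\infty]$ and Borel sets $B\subset(0,y]$,
\begin{align}
	\int_{(0,y]}M(z)\,G(\nu,dz)&=\Ee^\nu X_{\rho_y},\label{e-balance}\\
	\Pp^\nu\left(0<\rho_y\leq H,\ X_{\rho_y}\in B\right)&=\int_{(y,\infty)}\mu(z-B)\,G_H(\nu,dz).\label{e-entr}
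\end{align}
In particular, for $0<\eta\leq y/2$,
\begin{equation}\label{e-skip}
	\Pp^\nu\left(0<\rho_y\leq H,\ X_{\rho_y}\leq\eta\right)=\int_{(y/2,\infty)}G_H\big(\nu,(s\vee y,s+\eta]\big)\,\mu(ds).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{l-path}.\ref{l-path-a} we have $\rho_y<\tau_\infty$ and $X_{\rho_y}=\sum_{r>\rho_y}\Delta S_r\I_{\{\Delta S_r<X_{r-}\}}$. The compensation formula gives $\Ee^\nu X_{\rho_y}=\Ee^\nu\int_{\rho_y}^{\tau_\infty}M(X_r)\,dr$, which is \eqref{e-balance}. By Lemma~\ref{l-path}.\ref{l-path-b}, the indicator of the event in \eqref{e-entr} equals $\sum_{0<r\leq H}\I_{\{X_{r-}>y,\;X_{r-}-\Delta S_r\in B\}}$, and we use the compensation formula again. Tonelli's theorem turns \eqref{e-entr} into \eqref{e-skip}.
\end{proof}

\section{Censored initial value problem}\label{cvp}

In \cite{BLS} the operator \eqref{e-der} is defined as $\Dc\phi=\frac{d}{dx}(\bar\mu*\phi)-\bar\mu\phi$, and solutions are sought in $C_{\bar\mu}[0,T]=\{\phi\in C[0,T]:\bar\mu*\phi\in C^1(0,T]\}$. Since $\bar\mu$ may be discontinuous here, we use the integrated form.

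\begin{definition}\label{d-der}
For $\phi,g\in C[0,T]$ we write $\Dc\phi=g$ if
\begin{equation}\label{e-def}
	\int_0^x\bar\mu(x-r)\phi(r)\,dr=\int_0^x\big(\bar\mu(r)\phi(r)+g(r)\big)\,dr,\qquad x\in[0,T].
\end{equation}
\end{definition}

If $\mu$ has no atoms, \eqref{e-def} says precisely that $\phi\in C_{\bar\mu}[0,T]$ and $\frac{d}{dx}(\bar\mu*\phi)-\bar\mu\phi=g$ on $(0,T]$. Our solutions are then the same as those of \cite{BLS}. Following \cite{DTX,BLS} we use the operators
\begin{align*}
	\Ir g(x)&:=U*g(x)=\Ee^x\int_0^{\tau_1}g(X_t)\,dt,&
	\Kcal\phi(x)&:=U*(\bar\mu\phi)(x)=\Ee^x\phi(X_{\tau_1}),
\end{align*}
for $x>0$, with $\Ir g(0):=0$ and $\Kcal\phi(0):=\phi(0)$.

\begin{theorem}\label{main}
Let $f$ satisfy \ref{B1}. Consider the initial value problem
\begin{equation}\label{e-ivp}
	\Dc\phi=g,\qquad\phi(0)=\phi_0,\qquad\phi\in C[0,T],
\end{equation}
and the following assertions.
\begin{enumerate}
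\item\label{m-a} $\int_0^1dx/M(x)<\infty$.
\item\label{m-b} For all $T>0$, $\phi_0\in\real$ and $g\in C[0,T]$, the problem \eqref{e-ivp} has exactly one solution.
\item\label{m-c} For some $T>0$, the problem \eqref{e-ivp} with $g=\I$ and $\phi_0=0$ has a solution.
\item\label{m-d} $\Ee^x\tau_\infty<\infty$ for every $x>0$.
\item\label{m-e} $\Pp^x(\tau_\infty<\infty)>0$ for some $x>0$.
\end{enumerate}
Then \ref{m-a} $\Rightarrow$ \ref{m-b} $\Leftrightarrow$ \ref{m-c} $\Rightarrow$ \ref{m-d} $\Rightarrow$ \ref{m-e}. Moreover, \ref{m-b} holds if, and only if, $u(0+)=0$. In this case the solution is given by the uniformly convergent series
\begin{equation}\label{e-series}
	\phi(x)-\phi_0=\Ic g(x):=\sum_{n=0}^\infty\Kcal^n\left[\Ir g\right](x)=\Ee^x\int_0^{\tau_\infty}g(X_t)\,dt,
\end{equation}
and $|\Ic g(x)|\leq u(x)\|g\|_{C[0,x]}$ with $u(x)\leq\Phi(x)$.

If \ref{B2} holds, e.g.\ if $f$ is a complete or a special Bernstein function, then \ref{m-a}--\ref{m-e} are equivalent to each other and to \eqref{e-test}.
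\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{l-layer}
Let $\nu$ be a probability measure on $(0,x]$.
\begin{enumerate}
\item\label{l-layer-a} If $h:(0,x]\to[0,\infty)$ is decreasing, then $\int h(z)M(z)\,G(\nu,dz)\leq\int_0^xh(z)\,dz$.
\item\label{l-layer-b} If $c>0$ and $\Ee^\nu X_{\rho_y}\geq cy$ for all $y\in(0,x)$, then $\Ee^\nu\tau_\infty\geq c\,\Phi(x)$.
\item\label{l-layer-c} $x/M(x)\leq u(x)\leq\Phi(x)$, and $\Ee^x\rho_y\leq x/M(y)$ for all $y>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\Lambda(dz)=M(z)G(\nu,dz)$. By \eqref{e-balance}, $\Lambda(0,y]=\Ee^\nu X_{\rho_y}\leq y$. We have $\int h\,d\Lambda=\int_0^\infty\Lambda\{h>v\}\,dv$, and each non-empty set $\{h>v\}$ is an interval with left end-point $0$. This proves \ref{l-layer-a}. The same formula with $h=1/M$ proves \ref{l-layer-b}. For \ref{l-layer-c} take $\nu=\delta_x$. The bound $u\leq\Phi$ is \ref{l-layer-a} with $h=1/M$. The other two bounds follow from $\Lambda(0,x]=x$ and the monotonicity of $M$.
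\end{proof}

\begin{lemma}\label{l-fix}
The operators $\Ir$ and $\Kcal$ map $C[0,T]$ into itself. For $\phi,g\in C[0,T]$ one has $\Dc\phi=g$ if, and only if, $\phi=\Ir g+\Kcal\phi$.
\end{lemma}
\begin{proof}
We have $\Ir g(x)=\Ee\int_0^{E(x)}g(x-S_t)\,dt$ and $\Kcal\phi(x)=\Ee\,\phi(x-S_{E(x)-})$. For fixed $x>0$, \eqref{e-pass} shows that $E(\cdot)$ is a.s.\ constant near $x$. Since $E(T)$ is integrable, continuity at $x$ follows by dominated convergence. Continuity at $0$ holds because $|\Ir g(x)|\leq\|g\|_{C[0,T]}U[0,x]$ and $\Kcal\phi(x)$ is an average of values of $\phi$ on $[0,x]$.

Let $\psi=g+\bar\mu\phi\in L^1(0,T)$, so that \eqref{e-def} reads $\bar\mu*\phi=\I*\psi$ and $U*\psi=\Ir g+\Kcal\phi$. If $\phi=U*\psi$, we convolve with $\bar\mu$ and get \eqref{e-def}. Conversely, convolving \eqref{e-def} with $U$ gives $\I*\phi=\I*(\Ir g+\Kcal\phi)$, and we differentiate.
\end{proof}

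\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step~1.} Uniqueness. Let $\phi$ solve \eqref{e-ivp}. Iterating Lemma~\ref{l-fix} and using the strong Markov property, we find
\begin{equation*}
	\phi(x)=\sum_{n=0}^{N-1}\Kcal^n\left[\Ir g\right](x)+\Kcal^N\phi(x)=\Ee^x\int_0^{\tau_N}g(X_t)\,dt+\Ee^x\phi(X_{\tau_N}).
\end{equation*}
The last term tends to $\phi_0$ as $N\to\infty$, so there is at most one solution. If \ref{m-c} holds, then $u=\phi$ on $(0,T]$, and therefore $u(0+)=0$.

\medskip\noindent
\emph{Step~2.} Existence. Assume that $u(0+)=0$ and fix $T>0$. By Lemma~\ref{l-layer}.\ref{l-layer-c}, $u\leq T/M(\delta)+\sup_{(0,\delta]}u$ on $(0,T]$, and this is finite for small $\delta$. Hence \ref{m-d} holds, and there is a continuous increasing function $\Psi\geq u$ on $[0,T]$ with $\Psi(0)=0$. We get
\begin{equation*}
	\sum_{n=N}^\infty\left|\Kcal^n\left[\Ir g\right](x)\right|\leq\|g\|_{C[0,T]}\,\Ee^xu(X_{\tau_N})\leq\|g\|_{C[0,T]}\,\Kcal^N\Psi(x).
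\end{equation*}
The continuous functions $\Kcal^N\Psi(x)=\Ee^x\Psi(X_{\tau_N})$ decrease to $0$, and by Dini's theorem they do so uniformly. Thus the series in \eqref{e-series} converges in $C[0,T]$, and its probabilistic form follows by dominated convergence. As $\Kcal\I=\I$, the function $\phi=\phi_0+\Ic g$ satisfies $\phi=\Ir g+\Kcal\phi$ and $\phi(0)=\phi_0$. This proves \ref{m-b}.

\medskip\noindent
\emph{Step~3.} The implications \ref{m-b} $\Rightarrow$ \ref{m-c} and \ref{m-d} $\Rightarrow$ \ref{m-e} are trivial, and \ref{m-a} gives $u(0+)=0$ since $u\leq\Phi$. Under \ref{B2}, the implication \ref{m-e} $\Rightarrow$ \ref{m-a} is Theorem~\ref{t-01} below, and the equivalence of \ref{m-a} and \eqref{e-test} is part of Lemma~\ref{app-lem}.
\end{proof}

\begin{remark}\label{r-q}
Condition \eqref{e-q} implies \ref{m-a} for every $f$ satisfying \ref{B1}. Indeed, let $\bar\mu(x)U[0,x]\leq1-\delta$ for $x\leq x_0$. By the compensation formula, $\bar\mu(x)U[0,x]=\Pp(\Delta S_{E(x)}>x)$. On the complementary event, the jumps of size at most $x$ up to time $E(x)$ add up to more than $x$, while their sum has mean $M(x+)U[0,x]$. Markov's inequality gives $\delta x\leq M(x+)U[0,x]$, hence $\delta x\bar\mu(x)\leq M(x+)$. The function
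\[
	V(x):=\frac1x\int_0^x\bar\mu(s)\,ds=\frac{M(x+)}{x}+\bar\mu(x)
\]
therefore satisfies $V(x)\leq(1+\delta^{-1})M(x)/x$ and $V'(x)=-M(x)/x^2$ for almost all $x\leq x_0$. So $1/M\leq(1+\delta^{-1})^2(1/V)'$ almost everywhere on $(0,x_0)$, and the right-hand side is integrable.
\end{remark}

\begin{example}\label{ex}
a) For the gamma subordinator, $f(\lambda)=\log(1+\lambda)$ and $M(x)=1-e^{-x}$. Hence $\tau_\infty=\infty$ a.s.\ for every starting point, and $\Dc\phi=\I$ has no solution in $C[0,T]$.

b) Let $\beta>0$, let $w(t)=\sqrt t$ for $t<e$ and $w(t)=(\log t)^{\beta-1}$ for $t\geq e$, and set
\[
	f(\lambda)=\int_0^\infty\frac{\lambda}{\lambda+t}\,\frac{w(t)}{t}\,dt .
\]
This is a complete Bernstein function, see \cite[Thm.~6.2]{SSV}, with $f'(0+)=\infty$. As $\lambda\to\infty$,
\[
	f'(\lambda)=\frac1\lambda\int_0^\infty\frac{w(\lambda v)}{(1+v)^2}\,dv\sim\frac{(\log\lambda)^{\beta-1}}{\lambda},\qquad f(\lambda)\sim\frac{(\log\lambda)^\beta}{\beta}.
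\]
Thus $f$ satisfies the standing assumptions A1 and A2 of \cite{BLS}. Since $f$ is slowly varying, $\bar\mu(x)\sim f(1/x)\sim1/U[0,x]$ as $x\to0$, see \cite[p.~75]{Bertoin}, so \eqref{e-q} fails for every $\beta$. By Theorem~\ref{main}, the problem \eqref{e-ivp} is well-posed if, and only if, $\beta>2$.
\end{example}

\section{Resolvent equation and generator}\label{re}

The two theorems of this section extend \cite[Thms.~4.1, 4.3 and 6.3]{BLS}.

\begin{theorem}\label{t-res}
Assume \ref{B1} and assertion \ref{m-b} of Theorem~\ref{main}, e.g.\ $\Phi(1)<\infty$. Then $\sup_{x\leq T}\Ee^xe^{\lambda\tau_\infty}<\infty$ for all $T>0$ and $\lambda\in\real$. For $\phi_0\in\real$ and $g\in C[0,T]$, the problem $\Dc\phi=\lambda\phi+g$, $\phi(0)=\phi_0$, has exactly one solution in $C[0,T]$, namely
\[
	\phi=\sum_{n=0}^\infty\lambda^n\left(\Ic\right)^n\left[\phi_0+\Ic g\right].
\]
\end{theorem}
\begin{proof}
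By the Markov property and induction, $(\Ic)^n\I(x)=\Ee^x\tau_\infty^n/n!$. Let $\lambda>0$ and choose $\delta$ with $\lambda\sup_{(0,\delta]}u\leq1/2$. As in Khas'minskii's lemma, $\Ee^xe^{\lambda\tau_\infty}=\sum_n\lambda^n(\Ic)^n\I(x)\leq2$ for $x\leq\delta$. Hence $\Ee^xe^{\lambda\tau_\infty}\leq2\,\Ee^xe^{\lambda\rho_\delta}$ for all $x$. Before $\rho_\delta$ no jump smaller than $\delta$ is censored, so for $x\leq T$ and $v>0$
\[
	\Pp^x(\rho_\delta>t)\leq\Pp\big(S_t^{(\delta)}\leq T\big)\leq\exp\Big(vT-t\int_{(0,\delta)}(1-e^{-vs})\,\mu(ds)\Big).
\]
By \ref{B1} the integral exceeds $\lambda$ for large $v$, and the first claim follows. Since $\Ic$ preserves positivity, $\lambda^n\|(\Ic)^n\|\leq\sup_{x\leq T}\Ee^xe^{\lambda\tau_\infty}$ for every $\lambda>0$. Thus $\Ic$ has spectral radius $0$ on $C[0,T]$. By Theorem~\ref{main} our problem is equivalent to $(1-\lambda\,\Ic)\phi=\phi_0+\Ic g$, which is solved by the Neumann series.
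\end{proof}

\begin{theorem}\label{t-feller}
Assume only \ref{B1}. For every $T>0$, the process $X$ induces a Feller semigroup on $C_\infty(0,T]=\{\phi\in C[0,T]:\phi(0)=0\}$. Its generator is $-\Dc$ with domain $\{\phi\in C_\infty(0,T]:\Dc\phi\in C_\infty(0,T]\}$.
\end{theorem}
\begin{proof}
The function $x\mapsto\Ee\,\phi(X_t^x)$ is continuous on $(0,T]$ by Lemma~\ref{l-path}.\ref{l-path-c}, and it vanishes at $0+$ since $X_t^x\leq x$. Strong continuity follows from $0\leq x-X^x_t\leq S_t$.

Let $\Acal$ be the generator. For $\phi$ in its domain, Dynkin's formula at $\tau_1$ reads $\phi=\Kcal\phi-\Ir\Acal\phi$, that is, $\Dc\phi=-\Acal\phi$. As $1-\Acal$ is surjective, it remains to show that $\Dc\psi=-\psi$ and $\psi(0)=0$ imply $\psi=0$. Let $U^1(ds)=\int_0^\infty e^{-t}\Pp(S_t\in ds)\,dt$, so that $U=U^1+U^1*U$. From $\psi=U*(\bar\mu\psi-\psi)$ we get $\psi=U^1*(\bar\mu\psi)$. Moreover, $U^1*\bar\mu(x)=1-U^1[0,x]<1$ for $x>0$. Evaluating at a maximum point of $|\psi|$ shows that $\psi=0$.
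\end{proof}

\section{Lower bounds for the life-time}\label{lb}

We now show that $\Phi$ is the true order of magnitude of the life-time, and we complete the proof of Theorem~\ref{main}.

\begin{theorem}\label{t-two}
Assume \ref{B1} and let $x>0$.
\begin{enumerate}
\item\label{t-two-a} If $\mu$ has a decreasing density, e.g.\ if $f$ is complete, then $\frac12\Phi(x)\leq\Ee^x\tau_\infty\leq\Phi(x)$.
\item\label{t-two-b} If \eqref{e-doub} holds, then $\frac1x\int_0^x\Ee^z\tau_\infty\,dz\geq\Phi(x)/(50D)$. If, in addition, $\Phi(x)<\infty$, the norm of $\Ic$ on $C[0,x]$ lies between $\Phi(x)/(50D)$ and $\Phi(x)$.
\end{enumerate}
\end{theorem}

The constant $1$ in the upper bound is optimal. For $f(\lambda)=\lambda^\alpha$, Lemma~\ref{l-layer}.\ref{l-layer-c} gives $u(x)\geq x/M(x)=\alpha\Phi(x)$, and $\alpha$ may be close to $1$.

\begin{theorem}\label{t-01}
Assume \ref{B1}, \ref{B2} and $\Phi(1)=\infty$. Then $\Pp^x(\tau_\infty=\infty)=1$ for every $x>0$.
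\end{theorem}

Both results require that the process rarely jumps from a high level to a point very close to $0$. In view of \eqref{e-skip}, we have to bound the time spent in short intervals. Let $Q(\nu,\eta):=\sup_{a\in\real}\nu(a,a+\eta]$ be the \textbf{concentration function} of $\nu$.

\begin{lemma}\label{l-key}
Let $0<\eta\leq s$ and $H\in(0,\infty]$. If the finite measure $\nu$ on $(0,\infty)$ is carried by an interval of length at most $s$, then
\[
	G_H\big(\nu,(s,s+\eta]\big)\leq Q(\nu,\eta)\,\min\left\{H,\frac{3s}{M(s)}\right\}.
\]
\end{lemma}
\begin{proof}
Starting points below $s$ do not contribute, so we may assume that $\nu$ is carried by $[z_0,z_0+s]$ with $z_0\geq s$. Let $Y=X^{z_0}$ and
\[
	\sigma=\inf\{t\geq0:Y_t\leq2s\},\qquad\vartheta=\inf\big\{t\geq0:S^{(s)}_{\sigma+t}-S^{(s)}_\sigma\geq2s\big\}.
\]
The jumps of $S^{(s)}$ are smaller than $s$, so Wald's identity gives $M(s)\,\Ee\vartheta\leq3s$.

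Suppose that $z\in[z_0,z_0+s]$ and $X_t^z\in(s,s+\eta]$. By Lemma~\ref{l-path}.\ref{l-path-d}, $X^z=Y+z-z_0$ on $[0,t]$. Therefore $t\geq\sigma$ and $X^z_\sigma\leq3s$. During $(\sigma,t]$ the process $X^z$ performs every jump smaller than $s$, and it decreases by less than $2s$. Hence $t\leq\sigma+\vartheta$. We have shown that, for each $z$, almost surely
\[
	\I_{(s,s+\eta]}(X_t^z)\leq\I_{(s,s+\eta]}(Y_t+z-z_0)\,\I_{[\sigma,\sigma+\vartheta]}(t),\qquad t\geq0 .
\]
Since $Y$, $\sigma$ and $\vartheta$ do not depend on $z$, the $\nu(dz)$-integral of the right-hand side is at most $Q(\nu,\eta)\I_{[\sigma,\sigma+\vartheta]}(t)$. The claim follows from Tonelli's theorem.
\end{proof}

\begin{corollary}\label{c-unif}
Let $\nu$ be the uniform distribution on an interval of length $\ell$ in $(0,x)$. For $0<\eta\leq y/2$,
\[
	\Pp^\nu\left(X_0>y,\ X_{\rho_y}\leq\eta\right)\leq3\eta\int_{(y/2,x)}\left(1+\frac{s\vee y}{\ell}\right)\frac{\mu(ds)}{M(s\vee y)} .
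\]
\end{corollary}
\begin{proof}
Let $r\geq\eta$, and split the interval into at most $1+\ell/r$ pieces of length at most $r$. The restriction of $\nu$ to each piece has concentration at most $\eta/\ell$. Lemma~\ref{l-key} yields $G(\nu,(r,r+\eta])\leq3\eta(1+r/\ell)/M(r)$. Insert this with $r=s\vee y$ into \eqref{e-skip}, where $s\geq x$ does not contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-two}]
The upper bounds are in Lemma~\ref{l-layer}.\ref{l-layer-c}. For the lower bounds we verify the hypothesis of Lemma~\ref{l-layer}.\ref{l-layer-b}. Let $0<y<x$.

\ref{t-two-a} Let $m$ be the density of $\mu$. By \eqref{e-entr},
\[
	\Ee^x\left[X_{\rho_y}-\frac y2\right]=\int_{(y,x]}\int_0^y\left(r-\frac y2\right)m(z-r)\,dr\,G(x,dz),
\]
and the inner integral is non-negative because $r\mapsto m(z-r)$ increases.

\ref{t-two-b} Let $\nu$ be uniform on $(0,x)$. For $a\leq x$ we have
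\[
	\int_{[a,2a)}\frac{\mu(ds)}{M(s)}\leq\frac{M(2a)}{aM(a)}\leq\frac Da .
\]
Summing over $a=y/2,y,2y,\dots$ gives $\int_{(y/2,x)}\mu(ds)/M(s)\leq4D/y$. By Corollary~\ref{c-unif}, for $\eta\leq y/2$,
\[
	\Pp^\nu(X_{\rho_y}\leq\eta)\leq\frac\eta x+\frac{24D\eta}{y}\leq\frac{25D\eta}{y}.
\]
Integrating $\Pp^\nu(X_{\rho_y}>\eta)$ over $0<\eta<y/(25D)$, we get $\Ee^\nu X_{\rho_y}\geq y/(50D)$. Finally, the norm of $\Ic$ on $C[0,x]$ equals $\sup_{(0,x]}u$.
\end{proof}

For Theorem~\ref{t-01} we cannot average over the starting point, and the law of $S_t$ may be singular. Instead, we let the small jumps of an initial time interval spread out the position on many scales at once. To this end we split off Bernoulli variables, a device familiar from the proof of the Kolmogorov--Rogozin inequality.

\begin{proof}[Proof of Theorem~\ref{t-01}]
Fix $x>0$, $H\in(0,\infty)$ and $h\in(0,1]$, and take $D$ from \eqref{e-doub}. Let $\nu$ be the law of $x-S_h$, restricted to $(0,\infty)$. By the Markov property,
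\[
	\Pp^x(\tau_\infty\leq H)\leq\Pp(S_h\geq x)+\Pp^\nu(\tau_\infty\leq H).
\]
We will show that the last term is zero. The theorem then follows on letting $h\to0$ and $H\to\infty$. For integers $0\leq i\leq j$ put
\begin{gather*}
	y_j=2^{-j}x,\qquad t_j=\frac{y_j}{M(y_j)},\qquad\theta_j=1\wedge t_j,\\
	\mu_j=\mu[y_{j+1},y_j),\qquad a_j=1\wedge\mu_j,\qquad d(i,j)=\sum_{l=i}^{j-1}a_l .
\end{gather*}
By \ref{B1}, $\sum_ja_j=\infty$. From \eqref{e-doub} and $y_{j+1}\mu_j\leq M(y_j)-M(y_{j+1})\leq y_j\mu_j$ we get
\begin{equation}\label{e-t}
	t_{j+1}\leq Dt_j,\qquad\mu_jt_j\leq2,\qquad\frac1{t_j}\leq\frac1{2t_{j+1}}+\mu_j .
\end{equation}

\medskip\noindent
\emph{Step~1.} We claim that
\begin{equation}\label{e-theta}
	\theta_j\leq D^{3d(i,j)}\theta_i\quad(i\leq j)\qquad\text{and}\qquad\sum_ja_j\theta_j=\infty .
\end{equation}
If $t_j\leq1$ and $a_j<1/3$, the last inequality in \eqref{e-t} gives $t_{j+1}\leq\frac34t_j$. Thus $\theta_{j+1}\leq\theta_j$ whenever $a_j<1/3$, while $\theta_{j+1}\leq D\theta_j$ always holds. This proves the first claim.

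Suppose that $\sum_ja_j\theta_j<\infty$. As $\sum_ja_j=\infty$, there is some $j_0$ such that $t_{j_0}\leq1$ and $3Da_j\theta_j\leq1$ for all $j\geq j_0$. Distinguishing again between $a_j<1/3$ and $a_j\geq1/3$, we obtain by induction
\[
	t_{j+1}\leq\max\left\{\tfrac34t_j,\ 3Da_j\theta_j\right\}\leq1,\qquad j\geq j_0 .
\]
Hence $\sum_jt_j<\infty$. This contradicts $\infty=\Phi(x)\leq\sum_{j\geq1}t_j$.

\medskip\noindent
\emph{Step~2.} There are constants $c,C_1>0$, depending only on $h$, $H$ and $D$, such that
\begin{equation}\label{e-occ}
	\int_{[y_{i+1},y_i)}G_H\big(\nu,(s,s+y_j]\big)\,\mu(ds)\leq C_1a_i\,e^{-c\,d(i,j)},\qquad0\leq i<j .
\end{equation}
First, there is an absolute constant $c_0\in(0,1]$ such that the Poisson weights $\pi_k=e^{-\lambda}\lambda^k/k!$ satisfy
\begin{equation}\label{e-poi}
	1-\sum_{k\geq0}\max\{\pi_{2k},\pi_{2k+1}\}=\sum_{k\geq0}\min\{\pi_{2k},\pi_{2k+1}\}\geq c_0(1\wedge\lambda).
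\end{equation}
Indeed, the term $k=0$ of the second sum is $e^{-\lambda}(1\wedge\lambda)$. By unimodality the whole sum is at least $\frac12-\max_k\pi_k$, which tends to $\frac12$ as $\lambda\to\infty$.

Let $L$ consist either of the even or of the odd integers $l$ with $i+2\leq l\leq j-3$, chosen such that $\sum_{l\in L}a_l\geq\frac12(d(i,j)-4)$. The set $L$ may be empty. For $l\in L$ we realize the jumps of $S$ in $[0,h]$ with size in $[y_{l+1},y_l)$ as $\xi_{l,1},\dots,\xi_{l,N_l}$. Here $N_l$ is Poisson distributed with mean $h\mu_l$, and $(\xi_{l,k})_{k\geq1}$ is an independent i.i.d.\ sequence in $[y_{l+1},y_l)$. Write $N_l=2n_l+\varepsilon_l$ with $\varepsilon_l\in\{0,1\}$. Let $\Gcal$ be generated by all $n_l$, all $\xi_{l,k}$ and the jumps of all other sizes. Then
\[
	S_h=S'+W,\qquad W=\sum_{l\in L}\varepsilon_l\,\xi_{l,2n_l+1},
\]
where $S'$ is $\Gcal$-measurable and the $\varepsilon_l$ are conditionally independent given $\Gcal$.

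We have $0\leq W\leq\frac43y_{i+2}<y_{i+1}$. If two patterns $(\varepsilon_l)_{l\in L}$ differ first at the index $l$, the corresponding values of $W$ differ by at least $\frac12y_l-\frac13y_l>y_{l+3}\geq y_j$. Let $\nu_\Gcal$ be the conditional law of $x-S_h$, restricted to $(0,\infty)$. It is therefore carried by an interval of length $y_{i+1}$, and
\[
	Q(\nu_\Gcal,y_j)\leq\prod_{l\in L}\max_{k\in\{0,1\}}\Pp(\varepsilon_l=k\mid n_l).
\]
By independence and \eqref{e-poi}, with $c=c_0h/2$,
\[
	\Ee\,Q(\nu_\Gcal,y_j)\leq\prod_{l\in L}(1-c_0ha_l)\leq e^2e^{-c\,d(i,j)} .
\]
For $s\in[y_{i+1},y_i)$ we have $s/M(s)\leq Dt_i$. Applying Lemma~\ref{l-key} to $\nu_\Gcal$ and averaging, we get
\[
	G_H\big(\nu,(s,s+y_j]\big)\leq e^2e^{-c\,d(i,j)}\min\{H,3Dt_i\}.
\]
By \eqref{e-t}, $\mu_i\min\{H,3Dt_i\}\leq(H+6D)a_i$, and \eqref{e-occ} follows.

\medskip\noindent
\emph{Step~3.} Long ranges of scales are rarely skipped. Let $n<j$. By \eqref{e-skip} and \eqref{e-occ},
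\begin{equation}\label{e-noskip}
	\Pp^\nu\left(0<\rho_{y_n}\leq H,\ X_{\rho_{y_n}}\leq y_j\right)\leq C_1\sum_{i=0}^na_ie^{-c\,d(i,j)}\leq C_1\int_{d(n,j)-1}^\infty e^{-cv}\,dv .
\end{equation}
In the second inequality we use $d(i,j)=d(i+1,j)+a_i$ and $a_n\leq1$.

Fix $\epsilon>0$ and choose $R\geq1$ such that the right-hand side of \eqref{e-noskip} is at most $\epsilon$ whenever $d(n,j)\geq R$. For large $j$ let $n(j)$ be the largest $n<j$ with $d(n,j)\geq R$. Then $d(n(j),j)\leq R+1$ and $n(j)\to\infty$. Take $j_1$ such that, for $j\geq j_1$, the index $n(j)$ is defined and $\nu(0,y_{n(j)}]\leq\epsilon$. For these $j$, and $n=n(j)$,
\begin{equation}\label{e-visit}
	\Pp^\nu\left(\tau_\infty\leq H,\ X_{\rho_{y_n}}\notin(y_j,y_n]\right)\leq2\epsilon .
\end{equation}

\medskip\noindent
\emph{Step~4.} We add up the occupation times. Let $T_j$ be the total time which $X$ spends in $I_j:=(y_{j+1},y_{n(j)}]$. Let $z\in(y_{l+1},y_l]$ with $n(j)\leq l<j$. By \eqref{e-sde}, $\Ee^z[z-X_t]\leq tM(z)$. Markov's inequality and \eqref{e-theta} give
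\[
	\Pp^z(T_j<t)\leq\Pp^z\left(X_t\leq\frac z2\right)\leq\frac{4t}{t_l}\leq\frac{4D^{3(R+1)}t}{\theta_j}.
\]
The right-hand side equals $\epsilon$ for $t=\gamma\theta_j$, where $\gamma:=\frac14\epsilon D^{-3(R+1)}$. Together with \eqref{e-visit} and the strong Markov property, this shows
\begin{equation}\label{e-Tj}
	\Ee^\nu\left[T_j\I_{\{\tau_\infty\leq H\}}\right]\geq\gamma\theta_j\big(\Pp^\nu(\tau_\infty\leq H)-3\epsilon\big),\qquad j\geq j_1 .
\end{equation}
A point of $(y_{l+1},y_l]$ belongs to $I_j$ only if $n(j)\leq l\leq j$, and then $d(l,j)\leq R+1$. The sum of $a_j$ over all such $j$ is at most $R+2$. Consequently $\sum_{j\geq j_1}a_jT_j\leq(R+2)\tau_\infty$, and \eqref{e-Tj} yields for every $J\geq j_1$
\[
	(R+2)H\geq\gamma\big(\Pp^\nu(\tau_\infty\leq H)-3\epsilon\big)\sum_{j=j_1}^Ja_j\theta_j .
\]
The sum diverges by \eqref{e-theta}, so $\Pp^\nu(\tau_\infty\leq H)\leq3\epsilon$. As $\epsilon>0$ was arbitrary, the proof is complete.
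\end{proof}

\section{Counterexamples}\label{ce}

One would like to remove \ref{B2} from the last part of Theorem~\ref{main}. This is impossible. We begin with the zero--one law.

\begin{theorem}\label{t-ccr}
Let $s_n=16^{-n^2}$ and $\mu=\sum_{n\geq1}16^n\delta_{s_n}$. Then $\Pp^x(\tau_\infty=\infty)=1$ for Lebesgue almost all $x>0$, whereas
\[
	\Pp^{x_N}(\tau_\infty=1)\geq1-4^{3-N}\qquad\text{for}\qquad x_N=\sum_{n\geq N}(16^n-8^n)s_n,\quad N\geq4 .
\]
In particular, the conjecture in \cite[Sect.~2.3]{CCR} fails for the L\'evy process $-S$.
\end{theorem}
\begin{proof}
Clearly \ref{B1} holds, and $S_t=\sum_ns_nP_n(t)$ with independent Poisson processes $P_n$ of rate $16^n$. Since $l-l^2=-(l-1)^2-(l-1)$,
\begin{equation}\label{e-lac}
	\sum_{l>n}l\,16^ls_l\leq s_n\sum_{l\geq2}l\,16^{1-l}<s_n,\qquad n\geq1 .
\end{equation}

\medskip\noindent
\emph{Step~1.} Let $F_0$ be the set of all sums $\sum_nj_ns_n$ with integers $0\leq j_n<n16^n$. By \eqref{e-lac} it is covered, for each $n$, by $n!\,16^{n(n+1)/2}$ intervals of length $s_n$. Hence it is a Lebesgue null set. Let $F$ be defined in the same way, but with $j_n<n16^n$ required only for all large $n$. It is contained in countably many translates of $F_0$, so it is a null set as well.

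If $\tau_\infty<\infty$, then \eqref{e-sde} gives $x=\sum_nj_ns_n$ with $0\leq j_n\leq P_n(\tau_\infty)$. By Chebyshev's inequality and the Borel--Cantelli lemma, a.s.\ for every integer $H$ we have $P_n(H)<n16^n$ for all large $n$. Thus $\Pp^x(\tau_\infty<\infty)=0$ for $x\notin F$.

\medskip\noindent
\emph{Step~2.} For $n\geq N$ let $k_n=16^n-8^n$, and let $\gamma_n$ be the time of the $k_n$th jump of $P_n$. For $n<N$ set $k_n=\gamma_n=0$. If $n\geq N$, then $\gamma_n$ has mean $1-2^{-n}$ and variance at most $16^{-n}$. So the event
\[
	\Omega_N=\left\{|\gamma_n-(1-2^{-n})|<2^{-n-2}\text{ for all }n\geq N\right\}
\]
has probability at least $1-16\sum_{n\geq N}4^{-n}\geq1-4^{3-N}$. On $\Omega_N$ we have $\gamma_N<\gamma_{N+1}<\dots$ and $\gamma_n\uparrow1$. Consider there
\[
	Y_t=\sum_n\big(k_n-P_n(t)\big)^+s_n .
\]
This path starts at $x_N$, is strictly positive on $[0,1)$, and $Y_{1-}=0$. It follows $-S$, except that it ignores the jumps of $P_n$ after time $\gamma_n$. Only finitely many jumps are ignored in each interval $[0,t]$ with $t<1$. If $P_n$ jumps at a time $t>\gamma_n$, then $Y_{t-}\leq\sum_{l>n}k_ls_l<s_n$ by \eqref{e-lac}. Thus the ignored jumps are exactly those which would take $Y$ out of $(0,\infty)$. By induction over the censoring times, $X^{x_N}=Y$ on $[0,1)$, and so $\tau_\infty=1$ on $\Omega_N$.
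\end{proof}

The next theorem shows that \ref{m-b} $\Rightarrow$ \ref{m-a} breaks down as soon as $M(2y)/M(y)$ is allowed to be unbounded, however slowly. It also shows that well-posedness can be lost by enlarging $\mu$. Hence it cannot be characterized, for all Bernstein functions, by any condition which is preserved when $\mu$ increases. This excludes, for instance, the convergence of any integral that depends decreasingly on $M$, $\bar\mu$, $f$ or $f'$.

\begin{theorem}\label{t-funnel}
Let $\omega:(0,1]\to[4,\infty)$ be decreasing with $\omega(0+)=\infty$. There are jump measures $\mu\leq\tilde\mu$ satisfying \ref{B1} with the following properties.
\begin{enumerate}
\item\label{t-f-a} $\mu$ is absolutely continuous, $M(2y)\leq\omega(y)M(y)$ for $y\leq1$, and $\int_0^1dy/M(y)=\infty$.
\item\label{t-f-b} For $\mu$, the problem \eqref{e-ivp} has a unique solution for all $T$, $\phi_0$ and $g$.
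\item\label{t-f-c} For $\tilde\mu$, the problem \eqref{e-ivp} with $g=\I$ and $\phi_0=0$ has no solution for any $T>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The idea is to place a steeply increasing jump density just above each slow region, so that the process usually jumps across most of that region.

\medskip\noindent
\emph{Step~1.} Construction. We define a continuous, increasing, piecewise smooth function $M$ and set $\mu(ds)=s^{-1}M'(s)\,ds$. Let $A_1=1$ and $M=1$ on $[1,\infty)$. Let $n\geq2$, and suppose that $M$ is defined on $[A_{n-1},\infty)$. For a small number $A_n>0$ put $B_n=4nA_n$ and
\[
	M(y)=\begin{cases}
		nA_n\,(y/A_n)^{n^2},&A_n\leq y\leq B_n,\\
		M(B_n)\,(y/B_n)^2,&B_n\leq y\leq C_n,\\
		M(A_{n-1}),&C_n\leq y\leq A_{n-1},
	\end{cases}
	\qquad C_n:=B_n\sqrt{\frac{M(A_{n-1})}{M(B_n)}} .
\]
The second measure is
\[
	\tilde\mu=\mu+\sum_{n\geq2}\frac{M(B_n)}{A_n}\,\delta_{A_n}.
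\]
The number $K_n:=\tilde\mu[A_{n-1},\infty)/M(A_{n-1})$ is determined by $A_1,\dots,A_{n-1}$, and so is $C_n/\sqrt{A_n}$. We can therefore choose $A_n$ so small that
\begin{equation}\label{e-choice}
	2B_n\leq C_n\leq\frac{A_{n-1}}{200},\qquad\omega(B_n)\geq2^{n^2},\qquad K_nC_n+\frac{2C_n}{A_{n-1}}+\frac{27K_nA_n}{C_n}\leq\frac1n .
\end{equation}
Then $M(0+)=0$, so $M$ and $\mu$ are related by \eqref{e-M}. On $(B_n,C_n)$ the measure $\mu$ has the constant density $2M(C_n)/C_n^2$, whence
\begin{equation}\label{e-flat}
	\mu(B_n,C_n)\geq\frac{M(A_{n-1})}{C_n}\geq1,\qquad\int_{(B_n,C_n)}\frac{\mu(ds)}{M(s)}\leq\frac2{B_n}.
\end{equation}
In particular, $\mu$ satisfies \ref{B1}. If $[y,2y]$ meets $[A_n,B_n]$, then $M(2y)/M(y)\leq2^{n^2}\leq\omega(y)$. For all other $y$ the ratio is at most $4$. Since $\int_{C_n}^{A_{n-1}}dy/M(y)\geq1/(2n)$, we obtain \ref{t-f-a}.

In Steps 2 and 3 we fix $n\geq2$, drop the index from $A_n,B_n,C_n$, and write $p=n^2$.

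\medskip\noindent
\emph{Step~2.} For $x\geq A_{n-1}$ we have $\Pp^x(X_{\rho_B}\leq3A)\leq28/n$.

Let $\sigma$ be the time of the first jump of $S$ which exceeds $B$. Its size $\xi$ is independent of $S_{\sigma-}$. By \eqref{e-flat}, $\Pp(\xi>C)\leq K_nC$ and $\Ee S_{\sigma-}=M(B)/\bar\mu(B)\leq C$. So the event $\{\xi\leq C,\ S_{\sigma-}<A_{n-1}/2\}$ has probability at least $1-K_nC-2C/A_{n-1}$. On this event $X_\sigma=x-S_{\sigma-}-\xi>B$. Given the event and $S_{\sigma-}$, the position $X_\sigma$ is uniform on an interval of length $C-B\geq C/2$.

We apply Corollary~\ref{c-unif} at time $\sigma$, with $y=B$ and $\eta=3A$. We use $\mu(B/2,B]\leq2M(B)/B$, \eqref{e-flat}, and the fact that $\mu$ vanishes on $(C,A_{n-1})$ and on $[1,\infty)$. The conditional probability of $\{X_{\rho_B}\leq3A\}$ is thus at most
\[
	9A\left[3\left(\frac2B+\frac2B\right)+\frac3C\,K_n\right]=\frac{27}n+\frac{27K_nA}{C}.
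\]
The claim follows from \eqref{e-choice}.

\medskip\noindent
\emph{Step~3.} For $z\in(3A,B]$ we have $\Ee^zX_{\rho_{2A}}\leq8A/n$.

Now let $\sigma$ be the time of the first jump with size in $(A,z)$, let $\xi$ be its size, and let $W$ be the sum of the earlier jumps of size at most $A$. Jumps of size at least $z$ are always censored. The variables $\xi$ and $W$ are independent, and
\[
	\Ee W=\frac{M(A)}{\mu(A,z)}\leq\frac{B\,M(A)}{M(z)-M(A)}\leq\frac{B}{3^p-1}.
\]
The density of $\xi$ is proportional to $s^{p-2}$ on $(A,z)$. It is bounded by $2p/z\leq p/A$, and $\Ee[z-\xi]\leq z/p$. Hence the event $\{W<A,\ W<z-\xi\}$ fails with probability at most $(p+1)\Ee W/A$. On this event $X_{\sigma-}=z-W>2A$ and the jump $\xi$ is performed, so that $X_{\rho_{2A}}\leq X_\sigma\leq z-\xi$. As $p\geq4$,
\[
	\Ee^zX_{\rho_{2A}}\leq\frac Bp+\frac{2(p+1)B}{3^p-1}\leq\frac{2B}p=\frac{8A}n .
\]

\medskip\noindent
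\emph{Step~4.} Proof of \ref{t-f-b}. For $y\in[A_n,B_n]$ and $r\in[y,C_n]$ we have $M(r)\geq M(y)(r/y)^2$. So the decreasing function $h(r)=\I_{(0,C_n]}(r)/M(r\vee y)$ has integral at most $2y/M(y)$. We use Lemma~\ref{l-layer}.\ref{l-layer-a} with $y=A_n$ and with $y=2A_n$. Since $M=nA_n$ on $[C_{n+1},A_n]$, we obtain for all $x>0$
\[
	G\big(x,(C_{n+1},C_n]\big)\leq\frac2n,\qquad G\big(x,(2A_n,C_n]\big)\leq\frac{2^{2-n^2}}n\leq\frac1{n^2}.
\]
If $x\geq A_{n-1}$, Steps 2 and 3 and the strong Markov property give $\Ee^xX_{\rho_{2A_n}}\leq64A_n/n$. By \eqref{e-balance}, $G(x,(C_{n+1},2A_n])\leq64/n^2$. Altogether, for $A_N\leq x<A_{N-1}$ and $N\geq3$,
\[
	u(x)=\sum_{n\geq N-1}G\big(x,(C_{n+1},C_n]\big)\leq\frac2{N-1}+\frac2N+\sum_{n>N}\frac{65}{n^2}.
\]
Thus $u(0+)=0$, and Theorem~\ref{main} applies.

\medskip\noindent
\emph{Step~5.} Proof of \ref{t-f-c}. We mark the objects belonging to $\tilde\mu$ with a tilde. By \eqref{e-choice}, $M(B_{l+1})\leq M(A_l)/4\leq M(B_l)/4$, so $\sum_{l>n}M(B_l)\leq M(A_n)$. Hence $\tilde\mu$ satisfies \ref{B1}, and
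\[
	\tilde M(A_n)\leq2nA_n,\qquad M(B_n)\leq\tilde M\leq3M(B_n)\ \text{ on }(A_n,B_n].
\]
For $y\in(A_n,2A_n)$ we infer from this, \eqref{e-flat} and \eqref{e-choice} that
\[
	\int_{(y/2,1)}\frac{\tilde\mu(ds)}{\tilde M(s\vee y)}\leq\frac6{A_n}+\frac2{B_n}+K_n\leq\frac8{A_n}.
\]
Let $\nu$ be uniform on $(0,1)$. For $\eta\leq A_n/2$, Corollary~\ref{c-unif} gives $\Pp^\nu(\tilde X_{\tilde\rho_y}\leq\eta)\leq50\eta/A_n$, and therefore $\Ee^\nu\tilde X_{\tilde\rho_y}\geq A_n/100$. We apply \eqref{e-balance} at the levels $y$ and $C_{n+1}$ and let $y\downarrow A_n$. This yields
\[
	2nA_n\,\tilde G\big(\nu,(C_{n+1},A_n]\big)\geq\int_{(C_{n+1},A_n]}\tilde M(z)\,\tilde G(\nu,dz)\geq\frac{A_n}{100}-C_{n+1}\geq\frac{A_n}{200}.
\]
Summing over $n$ shows that $\int_0^1\tilde u(x)\,dx\geq\sum_{n\geq2}1/(400n)=\infty$. If the problem in \ref{t-f-c} had a solution, $\tilde u$ would be bounded on $(0,1]$ by Theorem~\ref{main}.
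\end{proof}

\appendix

\section{The doubling condition and Bernstein functions}\label{app}

The first part of the following lemma is an instance of the de~Haan--Stadtm\"uller Tauberian theorem, cf.\ \cite[Sect.~2.10]{BGT}. The monotonicity of $\lambda^2f'(\lambda)$ used in the second part is due to Kim and Mimica \cite[Lem.~4.1]{KM}. We include the short proofs.

\begin{lemma}\label{app-lem}
Let $f$ satisfy \ref{B1}.
\begin{enumerate}
\item\label{app-a} \ref{B2} holds if, and only if, $\limsup_{\lambda\to\infty}f'(\lambda)/f'(2\lambda)<\infty$. In this case $M(x)/f'(1/x)$ is bounded away from $0$ and $\infty$ on $(0,1]$, and $\Phi(1)<\infty$ is equivalent to \eqref{e-test}.
\item\label{app-b} If $f$ is special, or if $\mu$ has a decreasing density, then \eqref{e-doub} holds for all $x>0$ with an absolute constant $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{app-a} From $f'(\lambda)=\int se^{-\lambda s}\,\mu(ds)$ we always have $M(x)\leq ef'(1/x)$. Assume \ref{B2} and let $D=D(1)$. For $x\leq1$, splitting the integral at the points $2^ix$ gives
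\[
	f'(1/x)\leq M(x)\Big(1+\sum_{i\geq0}e^{-2^i}D^{i+1}\Big)+e^{-1/x}\mu[1,\infty).
\]
By doubling, $M(x)$ is bounded below on $(0,1]$ by a multiple of a power of $x$. So the right-hand side is at most a constant times $M(x)$.

Conversely, suppose that $f'(\lambda/2)\leq Cf'(\lambda)$ for $\lambda\geq1$, and choose $R=2^k$ with $Ce^{-R/2}\leq1/2$. Splitting the integral at $R/\lambda$ gives
\[
	f'(\lambda)\leq M(R/\lambda)+e^{-R/2}f'(\lambda/2)\leq M(R/\lambda)+\tfrac12f'(\lambda).
\]
Hence $f'(1/x)\leq C^kf'(R/x)\leq2C^kM(x)$ for $x\leq1$.

In both cases $M(x)$ and $f'(1/x)$ are comparable, so the doubling property passes from one to the other. The substitution $\lambda=1/x$ gives the last assertion.

\ref{app-b} If $f$ is special, then $f^*(\lambda)=\lambda/f(\lambda)$ is concave. Therefore
\[
	f^*(\lambda)-\lambda(f^*)'(\lambda)=\frac{\lambda^2f'(\lambda)}{f(\lambda)^2}
\]
is increasing, and so is $\lambda^2f'(\lambda)$. Thus $f'(\lambda/2)\leq4f'(\lambda)$ for all $\lambda>0$, and the argument above applies for all $x>0$ with $C=4$ and $k=3$. If $\mu$ has a decreasing density $m$, then $M(2x)=4\int_0^xs\,m(2s)\,ds\leq4M(x)$.
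\end{proof}

\end{document}
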